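\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Ec}{\mathbf{E}^{*}}

\title{Thomae's function and the region defined by homomorphism densities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hatami and Norin proved that, under a suitable linear constraint on subgraph
densities, the least possible edge density is a nowhere differentiable function
of the induced density of the four-vertex path on some interval. Their argument
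rests on the finite forcibility of families of infinite lexicographic products.
We give a short, self-contained proof of their theorem, in which the minimizers
are four-vertex paths with their vertices replaced by cliques, and the minimum
is an explicit expression in Thomae's function.
\end{abstract}

\section{Introduction}

The \emph{induced homomorphism density} $t(F;G)$ of a graph $F$ in a graph $G$
is the proportion of maps $V(F)\to V(G)$ that preserve both adjacency and
non-adjacency. A list of graphs $\mc{F}=\{F_1,\ldots,F_k\}$ gives rise to a
compact region $T(\mc{F})\subseteq[0,1]^k$, the closure of the set of all points
$(t(F_1;G),\ldots,t(F_k;G))$. Many problems in extremal graph theory are
questions about the shape of this region.

Few of these regions are known. Razborov~\cite{Raz} completed the description of
$T(K_2,K_3)$, and Reiher~\cite{Rei} that of $T(K_2,K_r)$ for all $r$. In these
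cases the boundary consists of countably many algebraic arcs. On the other hand,
Hatami and Norin~\cite{HN11} showed that no algorithm decides whether a given
linear inequality holds on a given region $T(\mc{F})$.

In a later paper~\cite{HN} the same authors asked whether the boundary of
$T(\mc{F})$ must be differentiable almost everywhere. As evidence to the
contrary, they found a hyperplane section of some $T(\mc{F})$ on which the
minimum edge density, as a function of the density of the four-vertex path
$P_4$, is nowhere differentiable in an interval. Their proof characterizes a
family of infinite lexicographic products by a single density constraint. It
uses rigidity properties of random graphs, a criterion of Lov\'asz and Szegedy
for a graph limit to be $\{0,1\}$-valued, and an extremal argument with large
blowups that is applied recursively. Still more intricate graph limits, and
families of them, have since been forced in~\cite{CKM,GKL}.

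We show that the theorem of Hatami and Norin needs no recursive structure.
Replace the vertices of $P_4$ by cliques of orders $q-p$, $p$, $p$ and $q-p$.
The density of $P_4$ in the resulting graph is a polynomial in $p/q$. So is the
edge density, apart from a term $-1/(2q)$, which is present because the $2q$
vertices carry no loops. Minimizing over all representations of the fraction
$p/q$ produces Thomae's function, which is nowhere differentiable. All that has
to be forced is that $p$ and $q$ are integers, and this is done by counting
cliques.

The idea of encoding integers by Tur\'an graphs placed on the clones of the
vertices of a fixed graph comes from the undecidability proof in~\cite{HN11}.
Forcing a rooted density to be constant through its second moment is standard
(see~\cite{LS}), and the recurrence~\eqref{e:cliques} below is a form of the
equality case of the Moon--Moser inequality~\cite{MM}. As in~\cite{HN}, we
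locate the copies of $P_4$ by using that it has no non-trivial homogeneous set.
Our contribution is the observation that these tools already yield Thomae's
function.

Section~\ref{sec:prel} fixes the notation. Section~\ref{sec:force} shows how to
force a ratio of densities to be an integer, and Section~\ref{sec:main} contains
the statement and the proof of the theorem. Section~\ref{sec:conc} compares our
example with that of~\cite{HN}.

\section{Preliminaries}\label{sec:prel}

Everything in this section is standard. Throughout the paper, $P_4$ is the path
with vertices $1,2,3,4$ in this order.

\subsection{Graphons and quantum graphs}

A \emph{graphon} is a symmetric measurable function $W\colon[0,1]^2\to[0,1]$. To
generate the \emph{$W$-random graph} on a finite or countable set $V$, give the
vertices $u\in V$ independent uniform \emph{positions} $x_u\in[0,1]$, and then
join each pair $uu'$ independently with probability $W(x_u,x_{u'})$. For a
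finite graph $F$, the \emph{density} $t(F;W)$ is the probability that the
$W$-random graph on $V(F)$ equals $F$. Thus, as in~\cite{HN}, all densities are
induced. The probability of any event determined by the $W$-random graph on a
finite set is a sum of densities.

A \emph{quantum graph} is a formal finite linear combination $f=\sum_i c_iF_i$
of graphs with real coefficients, and $t(f;W)=\sum_i c_i\,t(F_i;W)$. Let
$\mc{W}_+$ be the set of graphons with $t(P_4;W)>0$. We call a function on
$\mc{W}_+$ \emph{expressible} if it is a polynomial in finitely many densities
and in $1/t(P_4;W)$.

\begin{proposition}\label{p:system}
For any expressible functions $g_1,\ldots,g_m$ there is a quantum graph $f$ such
that a graphon $W\in\mc{W}_+$ satisfies $t(f;W)=0$ if and only if
$g_1(W)=\cdots=g_m(W)=0$.
\end{proposition}

\begin{proof}
We have $t(K_1;W)=1$ and $t(F;W)\,t(F';W)=\sum_H t(H;W)$, where $H$ runs over
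the graphs obtained from the disjoint union of $F$ and $F'$ by adding any set of
edges between them. Hence every polynomial in densities has the form $t(f;W)$.
Apply this to $t(P_4;W)^k\sum_i g_i(W)^2$, with $k$ large enough to clear the
denominators.
\end{proof}

\subsection{Thomae's function}

\emph{Thomae's function}~\cite{Tho} is defined on $(0,1)$ by $\theta(s)=0$ if
$s$ is irrational, and $\theta(s)=1/q$ if $s=p/q$ in lowest terms. Note that
$\theta(1-s)=\theta(s)$, and that $\theta(p/q)\ge 1/q$ whether or not the
fraction is reduced.

\begin{proposition}\label{p:thomae}
The function $\theta$ has no finite one-sided derivative at any $s\in(0,1)$.
\end{proposition}

\begin{proof}
If $s$ is rational, then $\theta$ is discontinuous at $s$ from both sides. If
$s$ is irrational, then the difference quotients at $s$ vanish along the
irrationals. However, for every large $q$ there is on each side of $s$ a
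fraction $p/q$ within distance $1/q$, and there the difference quotient has
absolute value at least $1$.
\end{proof}

\section{Forcing integers}\label{sec:force}

Fix a vertex $v$ of $P_4$, and let $R$ be the set of the other three vertices.
For $W\in\mc{W}_+$, consider the $W$-random graph on $R\cup\{z_1,z_2,\ldots\}$.
Call $z_j$ a \emph{clone} if the graph induced on $R\cup\{z_j\}$ becomes equal
to $P_4$ when $z_j$ is renamed $v$. This event has probability $t(P_4;W)>0$, and
we write $\Ec$ for the expectation conditioned on $z_1$ being a clone. Set
\[
w(y)=\prod_{\substack{u\in R\\ uv\in E(P_4)}}W(x_u,y)
     \prod_{\substack{u\in R\\ uv\notin E(P_4)}}\bigl(1-W(x_u,y)\bigr),
\]
and define the random variables
\[
A=\int_0^1 w(y)\,dy,\qquad N_j=\int_0^1 w(y)\bigl(1-W(x_{z_j},y)\bigr)\,dy .
\]
They have the following meaning. Suppose that we reveal the positions of the
vertices in $R\cup\{z_1,\ldots,z_r\}$ and the edges among them, and that $z_1$
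is a clone. Then each of the remaining vertices is a clone with conditional
probability $A$, and for $j\le r$ it is a clone non-adjacent to $z_j$ with
conditional probability $N_j$. For different remaining vertices these events are
conditionally independent. Let
\[
a_v=a_v(W)=\Ec[A],\qquad \eps_v=\eps_v(W)=\Ec[N_1].
\]
The next definition asks the clones to behave like a complete multipartite graph
of measure $a_v$ whose parts have measure $\eps_v$.

\begin{definition}
A graphon $W\in\mc{W}_+$ is \emph{Tur\'an at $v$} if almost surely
\begin{description}
\item[(T1)] $A=a_v$ and $N_j=\eps_v$ whenever $z_j$ is a clone;
\item[(T2)] no three clones span exactly one edge.
\end{description}
\end{definition}

\begin{lemma}\label{l:express}
The functions $a_v$ and $\eps_v$ are expressible, and being Tur\'an at $v$ is
equivalent to the vanishing of three expressible functions.
\end{lemma}

\begin{proof}
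For $k=1,2$ we have
\begin{align*}
t(P_4;W)\,\Ec[A^k]&=\Pr[z_1,\ldots,z_{k+1}\text{ are clones}],\\
t(P_4;W)\,\Ec[N_1^k]&=\Pr[z_1,\ldots,z_{k+1}\text{ are clones, and $z_1$ has no
neighbor among them}].
\end{align*}
The right-hand sides are sums of densities, so these four moments are
expressible. By the symmetry between the vertices $z_j$, condition (T1) says
that the variances $\Ec[A^2]-a_v^2$ and $\Ec[N_1^2]-\eps_v^2$ vanish. Likewise,
(T2) says that $\Pr[z_1,z_2,z_3\text{ are clones spanning exactly one edge}]$
vanishes, and this is a sum of densities.
\end{proof}

\begin{lemma}\label{l:integer}
If $W$ is Tur\'an at $v$ and $\eps_v>0$, then $a_v/\eps_v$ is a positive
integer.
\end{lemma}

\begin{proof}
For $r\ge1$, let $C_r$ be the event that $z_1,\ldots,z_r$ are pairwise adjacent
clones. By (T1),
\begin{align*}
\Pr[C_r\text{ holds and $z_{r+1}$ is a clone}]&=a_v\Pr[C_r],\\
\Pr[C_r\text{ holds and $z_{r+1}$ is a clone non-adjacent to $z_j$}]
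&=\eps_v\Pr[C_r]\qquad(1\le j\le r).
\end{align*}
If the event in the second line occurs for two indices $i\ne j$, then the clones
$z_i,z_j,z_{r+1}$ span exactly one edge. By (T2) this has probability zero.
Subtracting these $r$ events from the first one therefore gives
\begin{equation}\label{e:cliques}
\Pr[C_{r+1}]=(a_v-r\eps_v)\Pr[C_r].
\end{equation}
Take the least $r\ge1$ with $a_v-r\eps_v\le0$. Since $\Pr[C_1]>0$ and all the
earlier factors are positive, we have $\Pr[C_r]>0$. As $\Pr[C_{r+1}]\ge0$, it
follows that $a_v=r\eps_v$.
\end{proof}

\section{The main result}\label{sec:main}

We now prove \cite[Theorem~4.1]{HN}, with an explicit formula for the minimum.
Let $h(s)=s^2(1-s)^2/8$. This polynomial restricts to an increasing bijection
from $(0,\frac12]$ to $(0,\frac1{128}]$.

\begin{theorem}\label{thm:main}
There is a quantum graph $f$ for which the minimum
\[
\psi(x)=\min\{t(K_2;W) : W\text{ is a graphon},\ t(f;W)=0,\ t(P_4;W)=x\}
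\]
exists for all $x\in(0,\frac1{128}]$ and is given by
\begin{equation}\label{e:psi}
\psi(h(s))=\frac{1+s^2-\theta(s)}{2}\qquad(0<s\le\tfrac12).
\end{equation}
In particular, $\psi$ is nowhere differentiable in $[\alpha_1,\alpha_2]$, even
from one side, whenever $0<\alpha_1<\alpha_2<\frac1{128}$.
\end{theorem}

\begin{proof}
By Proposition~\ref{p:system} and Lemma~\ref{l:express}, there is a quantum
graph $f$ such that $W\in\mc{W}_+$ satisfies $t(f;W)=0$ if and only if $W$ is
Tur\'an at the vertices $1$ and $2$, and
\begin{equation}\label{e:system}
\eps_1=\eps_2,\qquad a_1+a_2=\tfrac12,\qquad t(P_4;W)=2a_1^2a_2^2,\qquad
t(K_2;W)=\tfrac12+2a_2^2-\eps_1 .
\end{equation}
Fix $s\in(0,\frac12]$.

\medskip\noindent\emph{The lower bound.}
Suppose that $t(f;W)=0$ and $t(P_4;W)=h(s)$, so that $W\in\mc{W}_+$. Put
$s'=2a_2$. Since $a_1,a_2\ge0$, the two middle equations in~\eqref{e:system}
give $s'\in[0,1]$ and $h(s')=h(s)$. Hence $s'\in\{s,1-s\}$, and so $s'\ge s$ and
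$\theta(s')=\theta(s)$. If $\eps_1>0$, then by Lemma~\ref{l:integer} both
\[
p=\frac{a_2}{\eps_1}\qquad\text{and}\qquad
q=\frac{a_1+a_2}{\eps_1}=\frac1{2\eps_1}
\]
are positive integers. As $s'=p/q$, we get $2\eps_1=1/q\le\theta(s')$. The
inequality $2\eps_1\le\theta(s')$ also holds if $\eps_1=0$. In either case,
\[
t(K_2;W)=\frac{1+(s')^2-2\eps_1}{2}\ge\frac{1+s^2-\theta(s)}{2}.
\]

\medskip\noindent\emph{The construction.}
Let $a=(1-s)/2$, $b=s/2$ and $\eps=\theta(s)/2$. Partition $[0,1]$ into
intervals $J_1,J_2,J_3,J_4$ of lengths $a,b,b,a$. If $s$ is rational, then $a$
and $b$ are integer multiples of $\eps$, and we partition each $J_i$ into
\emph{cells} of length $\eps$. If $s$ is irrational, then $\eps=0$, and the
cells are the single points. For $y\in J_i$ and $y'\in J_j$, let $W(y,y')=1$ if
$|i-j|\le1$ and $y,y'$ lie in different cells, and let $W(y,y')=0$ otherwise. We
regard $W$ as a graph on $[0,1]$. Inside each $J_i$ it is complete multipartite,
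so no three points of $J_i$ span exactly one edge.

Consider an induced copy of $P_4$ in $W$, and let $S$ be the set of its vertices
that lie in a given $J_i$. The set $S$ is not the whole path, because the
vertices $1,2,4$ of $P_4$ span exactly one edge. Moreover, each vertex of the
path outside $S$ is adjacent to all of $S$ or to none of it, and no set of two
or three vertices of $P_4$ has this property. Hence $|S|\le1$. Thus the induced
copies of $P_4$ are precisely the quadruples with one point in each interval,
traversed in the order $J_1,J_2,J_3,J_4$ or in the reverse order. Consequently,
\[
t(P_4;W)=2a^2b^2=h(s).
\]
It also follows that if $z_j$ is a clone of $v$, then the positions of $R$
occupy three of the intervals, and $w$ is the indicator function of the fourth,
which is $J_v$ or $J_{5-v}$. All the clones lie in this fourth interval, $A$ is
its length, and $N_j$ is the length of a cell. So $W$ is Tur\'an at $1$ and $2$,
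with $a_1=a$, $a_2=b$ and $\eps_1=\eps_2=\eps$. Finally, subtracting the
non-adjacent pairs and using $a+b=\frac12$, we obtain
\[
t(K_2;W)=1-2(a^2+2ab)-\eps=\tfrac12+2b^2-\eps=\frac{1+s^2-\theta(s)}2 .
\]
Therefore $W$ satisfies~\eqref{e:system}, so $t(f;W)=0$, and $W$ attains the
lower bound. This proves~\eqref{e:psi}.

\medskip\noindent\emph{Non-differentiability.}
By~\eqref{e:psi}, $\theta(s)=1+s^2-2\psi(h(s))$ on $(0,\frac12]$. If $\psi$ had
a finite one-sided derivative at $h(s)$ for some $s\in(0,\frac12)$, then by the
chain rule $\theta$ would have one at $s$. This contradicts
Proposition~\ref{p:thomae}.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\noindent{\bf Unbounded difference quotients.}
In~\cite{HN} non-differentiability is derived from the stronger assertion that
$\limsup_{x'\to x}(\psi(x')-\psi(x))/(x'-x)=+\infty$. Our function also has this
property at every $x=h(s)$ with $0<s<\frac12$. If $s$ is rational, take
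$x'=h(s')$ with irrational $s'$ decreasing to $s$; the numerator then tends to
$\theta(s)/2>0$. If $s$ is irrational, then every second convergent $p/q$ of its
continued fraction satisfies $0<s-p/q<1/q^2$. For $x'=h(p/q)$ with $q$ large we
have $0<x-x'<1/q^2$ and $\psi(x)-\psi(x')\ge1/(2q)$, so the quotient is at least
$q/2$.

\medskip\noindent{\bf Comparison with lexicographic products.}
Our constraint combines ten polynomial equations in the densities of graphs with
at most six vertices, and the proof never has to classify their solutions. In
particular, we do not reprove the finite forcibility of lexicographic products,
which is an intermediate result of~\cite{HN} of independent interest. Both our
function and that of~\cite{HN} are discontinuous on a dense countable set. Their
discontinuities are jumps, whereas ours are removable: our $\psi$ agrees with an
algebraic function outside a countable set. Both examples concern a hyperplane
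section of $T(\mc{F})$, and neither decides whether the boundary of $T(\mc{F})$
itself is differentiable almost everywhere.

\end{document}
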